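\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{fact*}{Fact}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\newcommand\bra[1]{\langle{#1}|}
\newcommand\ket[1]{|{#1}\rangle}
\newcommand\E{\mathbb{E}}

\begin{document}

\title{Quantum Machine Learning With Small Quantum Computers at the Fourth Root of the Circuit Cutting Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum machine learning models often ask for more qubits than a device can supply. Circuit partitioning pays for the missing qubits with repetitions. For two blocks joined by $r$ controlled-Z gates, the optimal quasiprobability decomposition multiplies the number of shots by about $4^r$, and it returns only expectation values. We show that the fourth root of this overhead, $2^{r/2}$, is enough if the small machine has $2r+O(1)$ spare qubits and can run subcircuits coherently, forwards and backwards. Our method reversibly compresses each idle block into a small register, so that all blocks share one workspace. With $O(2^{r/2}/\delta)$ subcircuit calls it delivers the output state itself, one block at a time, with fidelity $1-\delta^2$. We prove that this number of calls is optimal up to a constant factor, even for machines with almost twice the qubits of a block. Amplitude estimation then gives the value of the model to precision $\epsilon$ in $O(2^{r/2}/\epsilon^2)$ calls. For arbitrary two-qubit gates the overhead falls from $16^r$ to $2^r$. With many blocks, connected in any pattern, the running time is exponential only in the number of cut gates that touch a single block.
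\end{abstract}

\section{Introduction}

Many quantum machine learning models are parameterised quantum circuits (PQCs) that give each feature of the data its own qubit. High dimensional data therefore calls for wide circuits, and wide circuits do not fit on small machines. Circuit partitioning \cite{bravyi2016,peng2020,mitarai2021} addresses this by splitting the qubits into blocks and rebuilding the output from runs of the separate blocks. Marshall, Gyurik and Dunjko \cite{marshall2023} used it to write a PQC with $r$ cut gates as a sum of up to $16^r$ products of small inner products. Since this is far too many, they proposed a reduced partition model that keeps only $L$ trainable terms. That model is cheap to run, but there is no guarantee that a small $L$ reproduces the large circuit. The best guarantee we know of for general gate cuts comes from optimal quasiprobability decompositions \cite{piveteau2024,schmitt2025,harrow2025}. Their overhead is of order $4^r$ for controlled-Z gates and $16^r$ for arbitrary gates.

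In this work we lower these overheads to $2^{r/2}$ and $2^r$ (Table~\ref{tab:summary}). Existing schemes measure and discard a block before they start the next one, so the interference between subcircuits has to be recovered statistically. We keep the block instead. A block that has met few cut gates lies in a subspace of low dimension, and we show how to move it reversibly into a small register without knowing that subspace. We call this \emph{parking} the block. The qubits it occupied are then free for another block, and the whole circuit can be run by parking and unparking.

The saving has a price. It needs a few extra qubits for each cut gate, and the calls are made within one coherent run, not in many short ones. The method is therefore aimed at machines that are accurate but narrow, such as small error-corrected devices.

We construct the model in Section~\ref{sec:model} and prove a matching lower bound in Section~\ref{sec:lower}. Evaluation, training and generalisation are treated in Section~\ref{sec:eval}. All proofs are in Appendix~\ref{app:proofs}.

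\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & $r$ controlled-Z gates & $r$ arbitrary gates\\
\midrule
Terms of the partitioned model \cite{marshall2023} & $4^r$ & $16^r$\\
Expectation value, quasiprobability \cite{schmitt2025,harrow2025} & $O(4^r/\epsilon^2)$ & $O(16^r/\epsilon^2)$\\
Expectation value, this work & $O(2^{r/2}/\epsilon^2)$ & $O(2^{r}/\epsilon^2)$\\
Output state, this work & $\Theta(2^{r/2}/\delta)$ & $\Theta(2^{r}/\delta)$\\
\bottomrule
\end{tabular}
\caption{Worst-case costs for two blocks. The last three rows count every use of a subcircuit, including uses within a single run.}
\label{tab:summary}
\end{table}

\section{Related work}

Most work on gate cutting minimises the one-norm $\gamma$ of a quasiprobability decomposition, which gives an estimator that uses $O(\gamma^2/\epsilon^2)$ shots. In \cite{piveteau2024} it is shown that cutting $r$ CNOT gates jointly gives $\gamma=2^{r+1}-1$. The optimum for arbitrary two-qubit gates was found in \cite{schmitt2025,harrow2025}, and a recent review \cite{bacci2026} lists it as the state of the art. Our scheme is not a quasiprobability decomposition, so these optimality results do not constrain it. Even a full quadratic speed-up of the quasiprobability estimator would leave an overhead of order $2^r$ for controlled-Z gates, the square of ours.

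Other authors have exploited the way the blocks are connected. In \cite{peng2020} the fragments are combined by a classical tensor network contraction, whose cost depends on the connection graph. In \cite{harada2025} local learning gives a polynomial cost in the number of blocks when the cut wires form a tree. We place no condition on the graph and perform no contraction, though we use extra qubits for each block. Limits on locally acting cutting schemes are studied in \cite{marshall2023b}.

Cutting has also been applied to sampling. The method of \cite{herzog2024} keeps every output string at a probability reduced by at most a factor $\gamma$, which is useful when answers can be checked. Faithful samples from general distributions and quantum outputs are both listed in \cite{bacci2026} as beyond the efficient reach of circuit knitting. Our scheme provides both. Pebbling \cite{bennett1989} and qubit-reuse compilation \cite{decross2023} also recycle qubits, but they free registers that can be recomputed or that have finished their work. A parked block is entangled with the rest of the circuit and is still needed.

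Our construction uses several known tools. That a party who has communicated little lies in a small subspace goes back to Yao and Kremer \cite{yao1993,kremer1995}. Parking applies the singular vector transformation of \cite{gilyen2019} to a linear combination of unitaries \cite{childs2012}, and the same transformation underlies algorithms for the Uhlmann transformation \cite{metger2023,utsumi2025}. What we add is its use to share a workspace, a cost bound that needs no assumption on singular values, and the lower bound. The latter combines the hybrid argument of \cite{bennett1997} with a dimension count, on an instance similar in spirit to quantum rejection sampling \cite{ozols2013}.

\section{Model Motivation and Specification}\label{sec:model}

In this section we fix our notation for partitioned circuits and show how a single block can be parked. We then use parking to run the whole circuit. Finally we shrink the extra registers by keeping only a subset of the subcircuits.

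\subsection{Partitioned Circuits}

A PQC on $n$ qubits prepares $\ket{\Psi}=U(\theta,x)\ket{0}$ and defines the function $f_\theta(x)=\bra{\Psi}M\ket{\Psi}$. Our bounds hold for each value of the weights $\theta$ and the datum $x$, so we mostly suppress both. The qubits are split into $K$ blocks of at most $m$ qubits. Every gate is either local to a block or is one of $r\ge1$ two-qubit \emph{cut gates} $G_1,\dots,G_r$, listed in circuit order.

Each cut gate can be written with at most four terms as
\begin{equation}\label{eq:gate}
G_j=\sum_i c_{j,i}\,u_{j,i}\otimes u'_{j,i},\qquad w_j=\sum_i c_{j,i},
\end{equation}
where the $u_{j,i}$ and $u'_{j,i}$ are single-qubit unitaries and $c_{j,i}>0$. We call $w_j$ the \emph{weight} of the gate. We use the canonical decomposition \cite{kraus2001}, for which $\sum_i c_{j,i}^2=1$ and hence $1\le w_j\le2$. A controlled-Z gate has two terms and weight $\sqrt2$.

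\begin{definition}[Block weights]
Let $r_k$ be the number of cut gates that touch block $k$. For $0\le\nu\le r_k$ let $C_{k,\nu}$ be the product of the weights of the first $\nu$ of them, and put $C_k=C_{k,r_k}$. Let $q_k$ count one for each of these gates that has at most two terms, and two for each of the others. The cost of the partition is
\begin{equation}\label{eq:Lambda}
\Lambda=\Big(\sum_{k=1}^K\sum_{\nu=0}^{r_k}C_{k,\nu}^{2/3}\Big)^{3/2}\le(2r+K)^{3/2}\max_k C_k .
\end{equation}
\end{definition}

For two blocks we have $C_1=C_2=C$. The optimal quasiprobability decomposition then has $\gamma=2C^2-1$ \cite{schmitt2025,harrow2025}, so its overhead is of order $C^4$.

Choosing one term of every cut gate that touches a block turns that block into a \emph{subcircuit}. All subcircuits of a block have the same local gates. They can therefore be run in superposition by controlling only the inserted single-qubit gates on an index register. A \emph{call} is one such pass through the local gates of a block, or through an initial part of them, forwards or backwards.

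A small machine cannot hold $\ket{\Psi}$, but it can produce it piece by piece.

\begin{definition}[Emulation]\label{def:emulation}
A machine emulates the circuit with error $\delta$ if it hands out the blocks $1,\dots,K$ in turn, each one whole, and their joint state $\rho$ satisfies $\bra{\Psi}\rho\ket{\Psi}\ge1-\delta^2$. Qubits that have been handed out are replaced by fresh qubits in the state $\ket0$.
\end{definition}

In particular, measuring each block as it is handed out gives a sample from the output distribution of the large circuit, up to total variation distance $\delta$.

\subsection{Parking a Block}

An example shows the idea. After one controlled-Z gate between two blocks the state has the form $(\ket{a_0}\ket{\xi_0}+\ket{a_1}\ket{\xi_1})/\sqrt2$, where $\ket{a_0}$ and $\ket{a_1}$ are the outputs of two subcircuits. However wide the first block is, it lies in their span, so one qubit could hold it.

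The difficulty is that we have no description of this span. In general its spanning vectors can also be arbitrarily close to linearly dependent, and then the map from an index register onto the span is arbitrarily expensive to invert. What saves us is that the coefficients of the expansion are bounded, so the state has little amplitude in the expensive directions. The next definition records the property we need.

\begin{definition}[Cover]
Let $\ket\Phi$ be a state of a block together with other registers. An $(A,\eta)$-cover of the block is a probability distribution $\mu_s$ and a family of unitaries $U_s$ on the block such that
\[
\Big\|\,\ket\Phi-A\sum_s\mu_s\,U_s\ket0\otimes\ket{\xi_s}\Big\|\le\eta
\]
for some vectors $\ket{\xi_s}$ of the other registers with $\|\xi_s\|\le1$.
\end{definition}

\begin{lemma}[Parking]\label{lem:park}
Suppose a block has an $(A,\eta)$-cover in $\ket\Phi$ whose index $s$ fits in $q$ qubits. For every integer $N\ge1$ there is a unitary $P$, acting on the block and on a store of $q+1$ qubits, such that
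\[
\big\|(I-\ket0\!\bra0_{\rm block})\,P\,\ket0_{\rm store}\ket\Phi\big\|\le\frac{2\pi A}{N}+\eta .
\]
It uses $\sum_s\ket s\!\bra s\otimes U_s$ or its inverse at most $N$ times, and it does not depend on the vectors $\ket{\xi_s}$.
\end{lemma}

In other words, $P$ empties the qubits of the block into the store, and $P^\dagger$ brings the block back with its entanglement intact. The cost is linear in $A$, and $A$ involves only the gates that touch this block.

\subsection{Parked Partition Model}

We can now free the qubits of any block, but a cut gate acts on two blocks at once. We get around this by carrying one of its two qubits in a separate link qubit.

\begin{definition}[Parked partition model]\label{def:model}
The machine has a workspace of $m$ qubits, a store of $q_k+3$ qubits for each block $k$, and a link qubit, all initially in $\ket0$. For $j=1,\dots,r$, with $G_j$ acting on qubit $a$ of block $k$ and qubit $a'$ of block $k'$, it does the following.
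\begin{enumerate}
\item Unpark $k$, apply its remaining local gates that precede $G_j$, swap $a$ with the link, and park $k$.
\item Unpark $k'$, apply its remaining local gates that precede $G_j$, apply $G_j$ to the link and $a'$, and park $k'$.
\item Unpark $k$, swap $a$ with the link again, and park $k$.
\end{enumerate}
Then, for $k=1,\dots,K$, it unparks block $k$, applies its remaining local gates and hands it out.

To park a block is to apply Lemma~\ref{lem:park}, with the cover formed by its subcircuits so far, and then to check by a measurement that the workspace is in $\ket0$. If the check fails the run is aborted and the output is arbitrary. To unpark a block is to apply the inverse of its last parking unitary, or to do nothing if it has never been parked.
\end{definition}

Appendix~\ref{app:main} gives the covers and the value of $N$ for each parking. With those choices we obtain our main result.

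\begin{theorem}[Cost of the parked model]\label{thm:main}
For every $0<\delta<1$, the parked partition model emulates the circuit with error $\delta$ on $m+\sum_k(q_k+3)+O(1)$ qubits, using $O(\Lambda/\delta)$ calls. In particular, with $r_*=\max_kr_k$, it uses
\begin{itemize}
\item $m+2r+O(K)$ qubits and $O(K^{3/2}2^{r_*/2}/\delta)$ calls if the cut gates are controlled-Z gates;
\item $m+4r+O(K)$ qubits and $O(K^{3/2}2^{r_*}/\delta)$ calls for arbitrary two-qubit cut gates.
\end{itemize}
\end{theorem}

\begin{remarks*}
A run is aborted with probability at most $\delta^2$, and always before any block is handed out. Each call to block $k$ comes with $O(m+q_k)$ further gates. Apart from decomposing the cut gates, the only classical work is to compute the rotation angles in Lemma~\ref{lem:park}, which takes time polynomial in $N$ \cite{haah2019}.

The exponent is the number of cut gates at one block, not the total number. Take a polynomial-size circuit on $\sqrt n$ blocks of $\sqrt n$ qubits, in which each block meets $O(\log n)$ cut gates. It can be sampled in polynomial time on $O(\sqrt n\log n)$ qubits, however the blocks are connected. Cutting the same gates by quasiprobability sampling can cost $2^{\Theta(\sqrt n\log n)}$.
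\end{remarks*}

\subsection{Reduced Parked Model}

The stores above grow with the number of cut gates, even when those gates are close to the identity. The proposal of \cite{marshall2023} was that a subset of the subcircuits may be enough. For parking this can be proved, and a random subset works. The argument follows the sparsification of stabiliser decompositions in \cite{bravyi2019}.

\begin{theorem}[Reduced stores]\label{thm:reduced}
There is a randomised version of the parked model in which each parking of block $k$ involves only $L_k=O(rC_k^2/\delta^2)$ subcircuits. It emulates the circuit with error $\delta$ using $O(\Lambda/\delta)$ calls and
\[
m+\sum_{k=1}^K\log_2\frac{rC_k^2}{\delta^2}+O(K+\log r)
\]
qubits. Each call comes with $\mathrm{poly}(m,r,\log(1/\delta))$ further gates.
\end{theorem}

This applies directly to clustered Hamiltonian simulation. Let the blocks interact through two-qubit Pauli terms $h_jP_j\otimes P'_j$, and let $\beta_k$ be the sum of $|h_j|$ over the terms that touch block $k$. A rotation by an angle $\phi$ has weight $|\cos\phi|+|\sin\phi|\le e^{|\phi|}$. A first-order product formula for time $\tau$ therefore has $C_k\le e^{\beta_k\tau}$, whatever the number of steps. Up to polynomial factors the cost is $e^{\tau\max_k\beta_k}$, for any number of blocks. The overhead obtained in \cite{harrow2025} for two blocks is $e^{4\beta_1\tau}$.

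\section{Optimality}\label{sec:lower}

A machine with $2m$ qubits runs a two-block circuit with one call to each block. One might hope that the cost falls steadily as the width grows from $m+2r$ towards $2m$. In this section we show that it stays the same until the machine is almost large enough for the whole circuit.

We treat the local gates as black boxes, as the parked model does. The machine may call them, their inverses and their controlled versions. Between calls it may apply any operation, including measurements with classical feedback. Its classical memory includes its program counter.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $0<\delta\le1/4$. Consider the circuits on two blocks of $m$ qubits that consist of a local layer $U_1\otimes U_2$ followed by $r$ controlled-Z gates on fixed disjoint pairs of qubits across the cut. Suppose a machine with at most $2m-r-8$ qubits and $\kappa$ bits of classical memory, where $\kappa+r\le2^{m-r}/40$, emulates all of them with error $\delta$. Then in the worst case it makes at least
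\[
\frac{2^{r/2}}{24\,\delta}
\]
calls.
\end{theorem}

\begin{remarks*}
For $K=2$ this matches Theorem~\ref{thm:main} in both $r$ and $\delta$, at every width from $m+2r+O(1)$ to $2m-r-8$. The bound for arbitrary gates is also tight. We show after the proof that $r+1$ SWAP gates force $\Omega(2^r/\delta)$ calls on machines with at most $2m-2r-9$ qubits.

The theorem concerns machines that deliver the quantum state as in Definition~\ref{def:emulation}. We do not prove a lower bound for machines that only have to output a classical sample or an expectation value.
\end{remarks*}

\section{Evaluation and training of the parked model}\label{sec:eval}

In this section we return to the function $f_\theta(x)$. We give the cost of evaluating it and then describe what follows for learning.

\subsection{Evaluation}

Averaging $O(1/\epsilon^2)$ emulated runs with $\delta=O(\epsilon)$ estimates any bounded function of the measured bits in $O(\Lambda/\epsilon^3)$ calls. For product observables, the setting of \cite{marshall2023}, we can do better. The parked model can be made unitary, which allows amplitude estimation.

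\begin{theorem}[Evaluation]\label{thm:eval}
Let $M=\bigotimes_kM_k$, where each $M_k$ is a Hermitian unitary, such as a Pauli string, whose controlled version we can apply. For $0<\epsilon<1$, the value $f_\theta(x)$ can be estimated to within $\epsilon$, with probability at least $2/3$, using $O(\Lambda/\epsilon^2)$ calls and as many controlled-$M_k$ gates. This needs $O(\log((r+K)/\epsilon))$ more qubits than Theorem~\ref{thm:main}.
\end{theorem}

For two blocks the dependence on $\epsilon$ is that of quasiprobability cutting, while the overhead $C^4$ is replaced by $\Lambda$. This is $O(C)$ for controlled-Z gates and $O(r^{3/2}C)$ in general.

\subsection{Training and Generalisation}

The parked model has the parameters of the original PQC and no others. If a parameter enters through one local Pauli rotation, the parameter shift rule \cite{schuld2019} writes its derivative in terms of two circuits with the same cut gates. That derivative therefore also costs $O(\Lambda/\epsilon^2)$ calls.

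The proof of Theorem~\ref{thm:eval} shows that the quantity being estimated is within $\epsilon/2$ of $f_\theta(x)$ for every $\theta$ and $x$. For a $1$-Lipschitz loss, the true and empirical risks thus each change by at most $\epsilon/2$. Any generalisation bound for the unpartitioned PQC carries over with an extra term $\epsilon$. There is no analogue of the factor $L$ in the term-based bound of \cite{marshall2023}.

\section{Conclusion and future work}

We have shown that a partitioned circuit can be run on one small machine by parking its idle blocks. For two blocks the cost is essentially the fourth root of the optimal quasiprobability overhead, and it is optimal for delivering the output state. For many blocks it is governed by the most heavily connected one. A machine learning model run in this way reproduces the large PQC to any chosen precision, and can be used for sampling as well as for expectation values.

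Several questions remain. We do not know whether $2^{r/2}$ calls are needed when only a classical answer is wanted. The stores take up space in proportion to the total number of cut gates, and for simple geometries such as chains it may be possible to share them. Finally, we have assumed ideal gates and have not optimised constants, so the circuit sizes and error rates at which parking overtakes cutting in practice are still to be determined.

\appendix

\section{Proofs of theorems}\label{app:proofs}

We first collect three tools, and then prove the results in the order in which they were stated.

\subsection{Auxiliary results}

\begin{fact*}[{\cite[Theorem 17, Corollary 18 and Lemma 19]{gilyen2019}}]
Let $S$ be a unitary, let $\Pi$ and $\Pi'$ be orthogonal projectors, and let $\Pi'S\Pi=\sum_i\sigma_i\ket{v'_i}\!\bra{v_i}$ be a singular value decomposition. Let $p$ be an odd real polynomial of degree at most $N$ with $|p|\le1$ on $[-1,1]$. Then there is a circuit $Q$ with one extra qubit such that
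\[
(\bra0\otimes\Pi')\,Q\,(\ket0\otimes\Pi)=\sum_ip(\sigma_i)\ket{v'_i}\!\bra{v_i}.
\]
It consists of at most $N$ uses of $S$ or $S^\dagger$, $O(N)$ NOT gates controlled on $\Pi$ or $\Pi'$, and $O(N)$ single-qubit gates that depend only on $p$.
\end{fact*}

We choose $p$ by smoothing the sign function with the classical Fej\'er--Korovkin kernel.

\begin{lemma}\label{lem:poly}
For every $N\ge1$ there is an odd real polynomial $p$ of degree at most $N$ such that $|p|\le1$ on $[-1,1]$ and $x\sqrt{1-p(x)^2}\le2\pi/N$ for all $x\in[0,1]$.
\end{lemma}

\begin{proof}
Put $\omega=\pi/(N+2)$ and $a_l=\sin((l+1)\omega)$. Let $\zeta\in[-\pi,\pi]$ be random, with density proportional to $|\sum_{l=0}^Na_le^{il\zeta}|^2$. This density is an even trigonometric polynomial of degree $N$. Since $a_{l-1}+a_{l+1}=2a_l\cos\omega$ and $a_{-1}=a_{N+1}=0$,
\[
\E\cos\zeta=\frac{\sum_{l=0}^Na_la_{l+1}}{\sum_{l=0}^Na_l^2}=\cos\omega .
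\]
Define $g(\phi)=\E\,\mathrm{sgn}\sin(\phi-\zeta)$, so that $|g|\le1$. The Fourier series of $\mathrm{sgn}\sin\phi$ contains only the terms $\sin l\phi$ with $l$ odd. Hence $g$ is a real combination of those with $l\le N$. Each of these is an odd polynomial of degree $l$ in $\sin\phi$, so $g(\phi)=p(\sin\phi)$ for an odd real $p$ of degree at most $N$.

Let $0<\phi\le\pi/2$ and $x=\sin\phi$. If $|\zeta|<\phi$ then $\sin(\phi-\zeta)>0$. Markov's inequality and $1-\cos\phi\ge x^2/2$ therefore give
\[
1-p(x)\le2\Pr[|\zeta|\ge\phi]\le\frac{2(1-\cos\omega)}{1-\cos\phi}\le\frac{2\omega^2}{x^2}.
\]
Thus $x^2(1-p(x)^2)\le2x^2(1-p(x))\le4\omega^2\le(2\pi/N)^2$.
\end{proof}

The last tool is the quantum union bound \cite{gao2015}. We include the short proof, which follows \cite{odonnell2022}, because we need the overlap as well as the success probability.

\begin{lemma}\label{lem:union}
Let $\psi$ be a unit vector, let $E_1,\dots,E_R$ be orthogonal projectors, and put $\varepsilon_t=\|(I-E_t)\psi\|$. Then $|\bra\psi E_R\cdots E_1\ket\psi|^2\ge1-4\sum_t\varepsilon_t^2$.
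\end{lemma}

\begin{proof}
Put $\psi_0=\psi$, $\psi_t=E_t\psi_{t-1}$, $l_t=\|(I-E_t)\psi_{t-1}\|$ and $F=|\langle\psi|\psi_R\rangle|^2$. By Pythagoras, $\sum_tl_t^2=1-\|\psi_R\|^2\le1-F$. Also $1-\langle\psi|\psi_R\rangle=\sum_t\bra\psi(I-E_t)\ket{\psi_{t-1}}$. Hence
\[
1-F\le2(1-\sqrt F)\le2\sum_t\varepsilon_tl_t\le2\Big(\sum_t\varepsilon_t^2\Big)^{1/2}\sqrt{1-F},
\]
which gives the claim.
\end{proof}

\subsection{Proof of Lemma \ref{lem:park}}

\begin{proof}
Let $B$ be a unitary on the index register with $B\ket0=\sum_s\sqrt{\mu_s}\ket s$, and set
\[
S=(B^\dagger\otimes I)\sum_s\ket s\!\bra s\otimes U_s,\qquad
\Pi=I\otimes\ket0\!\bra0_{\rm block},\qquad
\Pi'=\ket0\!\bra0_{\rm index}\otimes I .
\]
Identify the range of $\Pi$ with the index space and the range of $\Pi'$ with the space of the block. Then $\Pi'S\Pi$ is the operator
\[
W=\sum_s\sqrt{\mu_s}\;U_s\ket0\!\bra s ,
\]
and in particular $\|W\|\le1$. Take $Q$ from the Fact, with $p$ from Lemma~\ref{lem:poly}, and let $P=Q^\dagger$. The store consists of the index register and the extra qubit.

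Let $J=p(\sqrt{WW^\dagger})^2$, an operator on the block with $0\le J\le I$. By the adjoint of the identity in the Fact, the component of $P\ket0_{\rm store}\ket\Phi$ in which both the block and the extra qubit are in $\ket0$ has squared norm $\bra\Phi J\otimes I\ket\Phi$. The norm that we have to bound is therefore at most $\|(\sqrt{I-J}\otimes I)\Phi\|$.

Now put $\ket\chi=\sum_s\sqrt{\mu_s}\ket s\ket{\xi_s}$, which has norm at most one. The definition of a cover says that $\|\Phi-A(W\otimes I)\chi\|\le\eta$. The singular values of $\sqrt{I-J}\,W$ are $\sigma\sqrt{1-p(\sigma)^2}$, where $\sigma$ runs over those of $W$. Hence
\[
\|(\sqrt{I-J}\otimes I)\Phi\|\le A\,\|\sqrt{I-J}\,W\|+\eta\le\frac{2\pi A}{N}+\eta .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{proof}
\emph{The ideal run.} Imagine that every block has a workspace of its own and that the checks are omitted. Between a parking of a block and its next unparking nothing touches its workspace or store, so the two unitaries cancel exactly. What remains of steps 1--3 applies the local gates and $G_j$, and returns the link to $\ket0$. This ideal run therefore ends in $\ket\Psi$ with the stores and the link in $\ket0$. Moreover, whenever a block is about to be parked its store is in $\ket0$.

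\emph{The covers.} Number the parkings $t=1,\dots,3r$. Suppose parking $t$ concerns block $k$ and occurs while the $\nu$th cut gate of that block is being treated. Up to parking unitaries on other blocks, the ideal state $\ket\Phi$ just before it is produced from $\ket0$ by local gates, by the completed cut gates, and possibly by the current swap and cut gate on the link.

Expand each of these gates that joins block $k$ to an outside qubit, using \eqref{eq:gate} and
\[
\mathrm{SWAP}=\tfrac12(I\otimes I+X\otimes X+Y\otimes Y+Z\otimes Z),
\]
and leave all other gates whole. This gives
\begin{equation}\label{eq:expand}
\ket\Phi=\sum_sc_s\,U_s\ket0\otimes\ket{\xi_s}.
\end{equation}
Here $s$ lists one term for each expanded gate, $c_s$ is the product of their coefficients, $U_s$ is the corresponding subcircuit and $\xi_s$ is a unit vector. The parking unitaries on other blocks only change the $\xi_s$.

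In step 1 the expanded gates are the first $\nu-1$ cut gates of the block and one swap. In steps 2 and 3 they are its first $\nu$ cut gates. So $s$ fits in $q_k+2$ qubits, and $A_t=\sum_sc_s$ satisfies $1\le A_t\le2C_{k,\nu}$. With $\mu_s=c_s/A_t$, equation \eqref{eq:expand} is an $(A_t,0)$-cover, and one use of $\sum_s\ket s\!\bra s\otimes U_s$ is one call. We apply Lemma~\ref{lem:park} to it with
\[
N_t=\Big\lceil\frac{4\pi A_t^{2/3}\,\Gamma^{1/2}}{\delta}\Big\rceil,\qquad \Gamma=\sum_tA_t^{2/3}.
\]
In the ideal run, the component with a non-zero workspace just after parking $t$ then has norm $\varepsilon_t\le\delta A_t^{1/3}/(2\Gamma^{1/2})$. Thus $4\sum_t\varepsilon_t^2\le\delta^2$.

\emph{The real run.} Keep the separate workspaces but restore the checks, and let $\ket\varphi$ be the unnormalised final vector on the branch in which every check passes. Conjugate each check by the unitaries that precede it and apply Lemma~\ref{lem:union}. This gives
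\begin{equation}\label{eq:overlap}
|\langle\Psi,0|\varphi\rangle|^2\ge1-4\sum_t\varepsilon_t^2\ge1-\delta^2 .
\end{equation}
On this branch the workspace of a block is exactly $\ket0$ before its first use, and also from each of its checks until its next unparking. At any time, at most one workspace that has not been handed out differs from $\ket0$. The workspaces can therefore be the same physical register, and $\ket\varphi$ is also the passing branch of the machine in Definition~\ref{def:model}. The other branches add a positive operator to the output $\rho$. Hence $\bra\Psi\rho\ket\Psi\ge1-\delta^2$, and the probability of aborting is $1-\|\varphi\|^2\le\delta^2$.

\emph{The cost.} Each pair $(k,\nu)$ accounts for at most two parkings, so $3r\le\Gamma\le2^{5/3}\Lambda^{2/3}$. Every parking is undone once, and the directly applied local gates amount to one call per block. As $K\le\Lambda$, the number of calls is at most
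\[
K+2\sum_tN_t\le K+6r+\frac{8\pi\Gamma^{3/2}}{\delta}=O(\Lambda/\delta).
\]
The distribution $\mu$ is a product over the expanded gates, so $B$ takes $O(q_k)$ gates, as do the controlled insertions. The NOT gates controlled on $\Pi$ and $\Pi'$, and the checks, take $O(m+q_k)$ gates and $O(1)$ scratch qubits \cite{barenco1995}.

Finally, for controlled-Z gates $C_{k,\nu}=2^{\nu/2}$ and $\sum_kq_k=2r$, while in general $C_{k,\nu}\le2^\nu$ and $\sum_kq_k\le4r$. Summing the geometric series in \eqref{eq:Lambda} gives the two special cases.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduced}}

\begin{proof}
Only the covers change. Let $L_k=2^\ell$ be the least power of two that is at least $2^{11}rC_k^2/\delta^2$. Consider a parking $t$ of block $k$ and its expansion \eqref{eq:expand}, which involves $\nu\le r$ gates. We write $c_{j,i}$ and $w_j$ for their coefficients and weights, including those of the swap if it is present.

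Put $z=\lceil\log_2(4\nu+4)\rceil$. For each expanded gate $j$, round the at most four numbers $\frac{\nu}{\nu+1}c_{j,i}/w_j$ up to multiples of $2^{-z}$. Their sum is then at most $\frac{\nu}{\nu+1}+4\cdot2^{-z}\le1$. Add the remainder to one of them to obtain a distribution $\tilde\mu_j$. The product distribution $\tilde\mu$ satisfies
\[
c_s/\tilde\mu_s\le(1+1/\nu)^\nu A_t\le eA_t .
\]

For each $j$, split $\mathbb F_2^z$ into sets of sizes $2^z\tilde\mu_{j,i}$, and choose independently a uniformly random affine map $g_j:\mathbb F_2^\ell\to\mathbb F_2^z$. For $y\in\mathbb F_2^\ell$, let $s(y)$ be the string whose $j$th entry names the set that contains $g_j(y)$. These $L_k$ strings are pairwise independent, each with law $\tilde\mu$. The vectors
\[
X_y=\frac{c_{s(y)}}{\tilde\mu_{s(y)}}\,U_{s(y)}\ket0\otimes\ket{\xi_{s(y)}}
\]
are thus pairwise independent, with mean $\Phi$ and norm at most $eA_t$. So the distance $\eta_t$ between their average and $\Phi$ satisfies $\E\eta_t^2\le e^2A_t^2/L_k$. This distance is unaffected by parking unitaries on other blocks.

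Absorbing the factor $c_{s(y)}/(eA_t\tilde\mu_{s(y)})\le1$ into $\xi_{s(y)}$, we see that the uniform distribution on the unitaries $U_{s(y)}$ is an $(eA_t,\eta_t)$-cover with an index of $\ell$ qubits. Running $U_{s(y)}$ controlled on $y$ is still one call. At gate $j$ we compute $g_j(y)$ into $z=O(\log r)$ scratch qubits, apply the single-qubit gate it selects, and uncompute it. This takes $\mathrm{poly}(r,\ell)$ gates, and $\ell=O(r+\log(1/\delta))$.

Apply Lemma~\ref{lem:park} with $N_t=\lceil8\pi eA_t^{2/3}\Gamma^{1/2}/\delta\rceil$. Then $\varepsilon_t\le\delta A_t^{1/3}/(4\Gamma^{1/2})+\eta_t$. Using $A_t\le2C_k$ we get
\[
4\sum_t\E\varepsilon_t^2\le\frac{\delta^2}{2}+8\cdot3r\cdot\frac{4e^2\delta^2}{2^{11}r}\le\delta^2 .
\]
The first inequality in \eqref{eq:overlap} holds for every choice of the maps, and averaging it gives the required fidelity. The number of calls has grown by a constant factor, and store $k$ has $\log_2L_k+1$ qubits.
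\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
The idea is that once the first block has left, the machine has too little room to hold the second. It must then produce one particular branch of the second block, on which each call depends only weakly.

\emph{The instances.} Put $D=2^r$, $d=2^{m-r}$ and $\alpha=4\delta\le1$. The machine needs $m$ qubits to hand out a block, so $d\ge256$. For each $y\in\{0,1\}^r$ let $h_y$ be a unit vector on $m-r$ qubits that is orthogonal to $\ket0$. Define
\[
\ket\Omega=\sum_y\alpha_y\ket{y,h_y},\qquad \alpha_0=\sqrt{1-\alpha^2},\qquad\alpha_y=\frac{\alpha}{\sqrt{D-1}}\quad(y\ne0).
\]
Let $U_2=I-2\ket v\!\bra v$ with $\ket v=(\ket0-\ket\Omega)/\sqrt2$. This reflection maps $\ket0$ to $\ket\Omega$. Let $U_1$ apply Hadamard gates to the first $r$ qubits of block 1. The cut gates join the first $r$ qubits of the two blocks, so
\begin{equation}\label{eq:hard}
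\ket\Psi=\sum_y\alpha_y\ket{e_y}\ket{y,h_y},
\end{equation}
where the vectors $\ket{e_y}=Z^y\ket+^{\otimes r}\otimes\ket0$ are orthonormal.

For $y\ne0$, let $U_2^{(y)}$ be defined like $U_2$, but with $h_y$ replaced by a fixed unit vector orthogonal to $\ket0$. This moves $v$ by at most $\sqrt2\alpha_y$, so
\begin{equation}\label{eq:close}
\|U_2-U_2^{(y)}\|\le2\sqrt2\,\alpha_y .
\end{equation}

\emph{A test that the machine must pass.} When block 1 is handed out, measure it with the projectors $\ket{e_y}\!\bra{e_y}$ for $y\ne0$ and the complement of their sum. This commutes with everything the machine does later. Let $\mathcal Y$ be the event that some $y\ne0$ is found. In that case test whether block 2 is in the state $\ket{y,h_y}$.

On $\ket\Psi$ the event $\mathcal Y$ has probability $\alpha^2$ and the test never fails. On the output $\rho$, therefore, $\Pr[\mathcal Y\text{ and fail}]\le\delta^2$. Split a purification of $\rho$ into its component along $\Psi$, of norm at least $\sqrt{1-\delta^2}$, and a remainder of norm at most $\delta$. This shows that $\sqrt{\Pr[\mathcal Y]}\ge\alpha\sqrt{1-\delta^2}-\delta\ge\sqrt8\,\delta$. Hence, for every choice of the $h_y$,
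\begin{equation}\label{eq:pass}
\Pr[\text{pass}\mid\mathcal Y]\ge7/8 .
\end{equation}

\emph{The machine after the first block.} Suppose the machine makes at most $T$ calls. Just after handing out block 1 it retains at most $m-r-8$ qubits, which span a space of dimension at most $d/256$, and a classical string $\lambda\in\{0,1\}^\kappa$. Purify the rest of its computation, stopping it after $T$ calls. This gives an isometry $V_\lambda(U_2)$ from the retained qubits to block 2 and an environment. It is a product of fixed isometries and $T$ controlled uses of $U_2=U_2^\dagger$. By \eqref{eq:close} and a telescoping sum,
\begin{equation}\label{eq:hybrid}
\|V_\lambda(U_2)-V_\lambda(U_2^{(y)})\|\le2\sqrt2\,\alpha_yT .
\end{equation}

\emph{Choosing the instance.} Draw the $h_y$ independently and uniformly from the unit sphere of the $(d-1)$-dimensional space orthogonal to $\ket0$. For $y\ne0$ consider the operator norm
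\[
F_{\lambda,y}(h)=\big\|(\bra{y,h}\otimes I)\,V_\lambda(U_2^{(y)})\big\|.
\]
This is a $1$-Lipschitz function of $h$, and $U_2^{(y)}$ is independent of $h_y$. Bounding the operator norm by the Frobenius norm and using $\E\ket{h_y}\!\bra{h_y}\le I/(d-1)$, we find
\[
\E_{h_y}F_{\lambda,y}(h_y)^2\le\frac{d/256}{d-1}\le\frac1{255}.
\]
So the mean of $F_{\lambda,y}(h_y)$ is below $0.09$. A $1$-Lipschitz function on the unit sphere of $\mathbb R^{n'}$ exceeds its mean by $u$ with probability at most $e^{-(n'-2)u^2/2}$ \cite{ledoux2001}. With $n'=2(d-1)$, $u=0.16$ and $d\ge256$, this gives
\[
\Pr[F_{\lambda,y}(h_y)>1/4]\le e^{-0.0256(d-2)}\le e^{-d/40}.
\]
There are fewer than $2^{\kappa+r}\le2^{d/40}$ pairs $(\lambda,y)$. We can therefore fix the $h_y$ so that $F_{\lambda,y}(h_y)\le1/4$ for all of them.

\emph{Conclusion.} Condition on $\lambda$ and on an outcome $y\ne0$. Whatever the state of the retained qubits, \eqref{eq:hybrid} shows that the test passes with probability at most $(1/4+2\sqrt2\,\alpha_yT)^2$. Comparing with \eqref{eq:pass} and using $D-1\ge D/2$,
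\[
T\ge\frac{\sqrt{7/8}-1/4}{8\sqrt2}\cdot\frac{\sqrt{D-1}}{\delta}\ge\frac{\sqrt D}{24\,\delta}.\qedhere
\]
\end{proof}

The proof uses the cut gates only through the form \eqref{eq:hard}, with fixed orthonormal vectors $e_y$. With $r+1$ SWAP gates we can reach this form for $y\in\{0,1\}^{2r}$, by coherent superdense coding \cite{harrow2004}. Reserve one qubit of block 2 as a carrier and prepare $\ket\Omega$ on the others. Block 1 first swaps half of a Bell pair into the carrier. Then, $r$ times, block 2 applies to the carrier the Pauli operator labelled by the next two bits of $y$, and block 1 swaps the carrier with half of a new Bell pair, or with $\ket0$ in the last round.

At the end the carrier is in $\ket0$ and block 1 holds $r$ Bell states labelled by $y$. The proof now applies with $D=4^r$ and $d=2^{m-2r-1}$. It gives $T\ge2^r/(24\delta)$ for machines with at most $2m-2r-9$ qubits and $\kappa+2r\le d/40$.

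\subsection{Proof of Theorem \ref{thm:eval}}

\begin{proof}
Add a control qubit in the state $\ket+$, outside the workspace. In the last stage of Definition~\ref{def:model}, instead of handing out block $k$, apply $M_k$ conditioned on this qubit and park the block once more. The controlled gate is $I\otimes\ket0\!\bra0+M_k\otimes\ket1\!\bra1$. Expanding it along with the cut gates gives a $(2C_k,0)$-cover whose index fits in $q_k+1$ qubits. These $K$ further parkings leave $\Gamma=O(\Lambda^{2/3})$. We choose the $N_t$ as in Appendix~\ref{app:main}, with $\delta=\epsilon/4$.

Up to parking unitaries, which do not touch the control, the ideal run ends in $(\ket0\ket\Psi+\ket1M\ket\Psi)/\sqrt2$. The control is then found in $\ket+$ with probability $(1+f_\theta(x))/2$.

To make the real run unitary, replace each check by an increment of a counter, conditioned on the workspace not being $\ket0$, as in \cite{low2018}. The counter has $\lceil\log_2(3r+K+1)\rceil$ qubits, so it never wraps around. The branch in which it ends at zero is exactly the branch in which all checks pass. Call the resulting circuit $\mathcal A$. Let $a$ be the probability that in $\mathcal A\ket0$ the counter is zero and the control is in $\ket+$.

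The value $a$ depends only on the passing branch, so it is the same as on the machine with separate workspaces. There Lemma~\ref{lem:union} shows, as in \eqref{eq:overlap}, that the final state has fidelity at least $1-\delta^2$ with the ideal one with a zero counter. The probability of any event therefore differs from its ideal value by at most $\delta$, and
\[
|2a-1-f_\theta(x)|\le\epsilon/2 .
\]

Amplitude estimation \cite[Theorem 12]{brassard2002} returns $\hat a$ with $|\hat a-a|\le\epsilon/4$ with probability at least $8/\pi^2>2/3$. It uses $\mathcal A$ and $\mathcal A^\dagger$ a total of $O(1/\epsilon)$ times and needs $O(\log(1/\epsilon))$ more qubits. Only its reflections have to be controlled. Each use of $\mathcal A$ makes $O(\Lambda/\epsilon)$ calls, each with at most one controlled-$M_k$ gate. So $2\hat a-1$ is the required estimate, at a total cost of $O(\Lambda/\epsilon^2)$.
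\end{proof}

\end{document}
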